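\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{asp}{Assumption}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\R^{3,\circ}_+}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\BS}{\mathbf{S}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\D}{\nabla_{\!\sigma}}

\begin{document}
\title[Sharp rates for nutrient-plankton models]{Sharp convergence rates and critical cases for stochastic nutrient-plankton models}
\author{Claude}
\date{Autonomous unpublished manuscript}

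\begin{abstract}
Hening, Hieu, Nguyen and Nguyen classified a stochastic nutrient-plankton food chain by the signs of two nonzero invasion rates, and gave a polynomial upper bound on its distance to equilibrium. We find the exact asymptotics of this distance. For mass-action or Holling type II grazing and the usual uptake laws, it is equivalent to a specific tail of the invariant measure, and the process is never exponentially ergodic. For saturating uptake and mass-action grazing we compute the exponent and the leading constant. For Holling type III or Beddington--DeAngelis grazing the convergence is exponential. We also settle the cases in which an invasion rate vanishes.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:int}

In the basic model of a plankton community a dissolved nutrient feeds phytoplankton, the phytoplankton is grazed by zooplankton, and part of the dead biomass returns to the nutrient pool. The deterministic equations were analyzed by Ruan \cite{R93}, and a version with environmental noise by Yu, Yuan and Zhang \cite{YYZ19}. Neither kind of plankton limits its own growth, so the stochastic model lacks the dissipativity used in the theory of Kolmogorov systems \cite{HN18}.

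The closest work to ours is that of Hening, Hieu, Nguyen and Nguyen \cite{HHNN}. They showed that two invasion rates $\lambda_1,\lambda_2$, when nonzero, decide which species survive. When both are positive they proved, by the method of \cite{BBN}, convergence in total variation at a polynomial rate with exponent less than one. This leaves two questions. What is the true rate, and could it be exponential? What happens when $\lambda_1=0$ or $\lambda_2=0$?

Later work has relaxed the boundedness conditions needed for extinction \cite{FS,NN} and has proved convergence in law in the extinction regime \cite{BHT}. Nguyen and Strickler \cite{NS} treat vanishing invasion rates when a strict comparison between interior and boundary averages is available, typically through monotonicity. Lower bounds on convergence rates are obtained in \cite{H09,BM} by comparing the tail of the invariant measure with that of the law at time $t$. To our knowledge, neither question has been answered for the plankton model.

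We address both. Our main result is an asymptotic formula for the total variation distance. It shows that slow convergence is a real feature of the model with the classical grazing laws: a zooplankton outbreak of size $r$ has polynomially small probability, and the food chain needs a time of order $r$ to recover from it. We also show, with no assumption beyond those of \cite{HHNN}, that coexistence holds if and only if both invasion rates are strictly positive.

The results are stated in Section \ref{s:ma} and the ideas are described in Section \ref{s:sketch}. Section \ref{s:crit} treats the critical cases. The asymptotic formula is proved in Sections \ref{s:gen} and \ref{s:low}. Section \ref{s:last} contains the explicit constant and the exponential case.

\subsection{Mathematical setup and results}\label{s:ma}
Put $f_1=xF_1(x,y)$ and $f_2=yF_2(y,z)$. The densities $\BS_t=(X_t,Y_t,Z_t)$ of nutrient, phytoplankton and zooplankton solve
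\begin{equation}\label{main}
\begin{aligned}
dX&=[\Lambda-f_1(X,Y)Y-\alpha_1X+\alpha_4Y+\alpha_5Z]\,dt+\sigma_1X\,dW_1,\\
dY&=[f_1(X,Y)Y-f_2(Y,Z)Z-\alpha_2Y]\,dt+\sigma_2Y\,dW_2,\\
dZ&=[f_2(Y,Z)Z-\alpha_3Z]\,dt+\sigma_3Z\,dW_3,
\end{aligned}
\end{equation}
where $W_1,W_2,W_3$ are independent Brownian motions and $\Lambda,\alpha_1,\sigma_1,\sigma_2,\sigma_3>0$. We always work under the hypotheses of \cite{HHNN}.

\begin{asp}\label{asp1}
We have $0\le\alpha_4<\alpha_2$ and $0\le\alpha_5<\alpha_3$. For some $L$, the functions $F_1,F_2$ take values in $[0,L]$ and $f_1,f_2$ are $L$-Lipschitz. The function $f_1(\cdot,0)$ is nondecreasing.
\end{asp}

Write $\bs=(x,y,z)$, $\OO=(0,\infty)^3$ and $\beta_i=\alpha_i+\sigma_i^2/2$. Let $\op$ be the generator, $P_t$ the transition kernel and $\Pi_t=t^{-1}\int_0^t\delta_{\BS_u}du$ the occupation measure. We use $\mu(h;A)=\int_Ah\,d\mu$ and $\|m\|_{TV}=\sup_A|m(A)|$. The relation $a\sim b$ means $a/b\to1$, and $a\asymp b$ means that $a/b$ is eventually bounded above and below by positive constants. We recall the following from Section 1.1 of \cite{HHNN}.

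\begin{prop}[\cite{HHNN}]\label{known}
System \eqref{main} defines a nonexplosive Markov-Feller process on $\R^3_+$. We have $X_t>0$ for $t>0$, and each of $Y,Z$ is either always positive or always zero. The set $\{y=z=0\}$ carries a unique invariant probability measure $\nu_1$. Put
\[\lambda_1=\nu_1(f_1)-\beta_2 .\]
If $\lambda_1>0$, the face $\{y>0,z=0\}$ carries a unique invariant probability measure $\nu_2$, and on this face $\E_\bs Y_t^{-\theta}\le Ce^{-ct}y^{-\theta}+C$ for some $\theta,c,C>0$. In this case put
\[\lambda_2=\nu_2(f_2)-\beta_3 .\]
If $\lambda_1,\lambda_2>0$, then $\OO$ carries a unique invariant probability measure $\mu$, and $\|P_t(\bs,\cdot)-\mu\|_{TV}\to0$ for all $\bs\in\OO$.
\end{prop}

It is also proved there that $Y$ and $Z$ die out exponentially fast if $\lambda_1<0$, and that $Z$ does if $\lambda_1>0>\lambda_2$. Our first theorem covers the remaining cases.

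\begin{thm}\label{thm1}
Let $\bs\in\OO$.
\begin{enumerate}
\item If $\lambda_1=0$, then almost surely $\Pi_t\to\nu_1$ weakly, and
\[\frac1t\int_0^t(Y_u+Z_u)du\to0,\qquad \frac{\ln Y_t}t\to0,\qquad\frac{\ln Z_t}t\to-\beta_3 .\]
\item If $\lambda_1>0=\lambda_2$, then almost surely $\Pi_t\to\nu_2$ weakly, $t^{-1}\int_0^tZ_udu\to0$ and $t^{-1}\ln Z_t\to0$.
\end{enumerate}
Hence $\OO$ carries an invariant probability measure if and only if $\lambda_1>0$ and $\lambda_2>0$.
\end{thm}

In the remaining theorems $\lambda_1>0$ and $\lambda_2>0$. Define the \emph{recovery time}
\[
R(\bs)=-p_2\ln y-p_3\ln z,\qquad p_2=\frac{\lambda_2+\beta_3}{\lambda_1\lambda_2},\qquad p_3=\frac1{\lambda_2},
\]
the two tails
\[G(r)=\mu(R>r),\qquad \Phi(r)=\mu(z;\,z>r),\]
and the exponents
\[
\gamma=\frac{2\alpha_3}{\sigma_3^2},\qquad
\gamma_*=\min\Big\{\frac{2\alpha_1}{\sigma_1^2},\frac{2(\alpha_2-\alpha_4)}{\sigma_2^2},\frac{2(\alpha_3-\alpha_5)}{\sigma_3^2}\Big\}.
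\]

\begin{thm}\label{thm2}
There are $c,C>0$ such that $cr^{-\gamma}\le\Phi(r)\le Cr^{-\gamma_*}$ and $G(r)\le C\Phi(r)$ for $r\ge1$. For every $\bs\in\OO$,
\[\|P_t(\bs,\cdot)-\mu\|_{TV}=G(t)+o(\Phi(t))\qquad\text{as }t\to\infty .\]
In particular this distance is $O(t^{-\gamma_*})$.
\end{thm}

The exponents obtained in \cite[Theorem 1.4]{HHNN} are smaller than $\min\{1,\gamma_*/6\}$. The next assumption makes the error term in Theorem \ref{thm2} negligible.

\begin{asp}\label{asp2}
\begin{enumerate}
\item There are $y_1,c_0>0$ such that, for all $z$, $F_2(y,z)\ge c_0$ if $0<y\le y_1$, and $f_2(y,z)\ge\alpha_3+c_0$ if $y\ge y_1$.
\item Either $f_1(\cdot,0)$ is bounded, or $\liminf_{x\to\infty}F_1(x,0)>0$.
\end{enumerate}
\end{asp}

\begin{rem}
Since $\lambda_2>0$ forces $\sup f_2>\alpha_3$, part (1) holds whenever $f_2$ is a nondecreasing function of $y$ alone with positive slope at $0$. This includes the mass-action, Holling I, Holling II and Ivlev laws. Part (2) includes mass-action uptake and every saturating uptake law.
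\end{rem}

\begin{thm}\label{thm3}
Under Assumption \ref{asp2}, for every $\bs\in\OO$,
\[\|P_t(\bs,\cdot)-\mu\|_{TV}\sim G(t)\asymp\Phi(t).\]
In particular the distance is at least $ct^{-\gamma}$ for large $t$, so the convergence is not exponential. If $\gamma_*=\gamma$, the distance is of exact order $t^{-\gamma}$.
\end{thm}

For Michaelis--Menten uptake and mass-action grazing the exponent is $\gamma$ throughout the coexistence region. Below, $\Gamma$ is Euler's function.

\begin{thm}\label{thm4}
Suppose that $f_1$ is bounded and $F_2\equiv b>0$. Then for every $\bs\in\OO$,
\[
\lim_{t\to\infty}t^{\gamma}\|P_t(\bs,\cdot)-\mu\|_{TV}
=\frac{b}{\gamma\,\Gamma(1+\gamma)}\Big(\frac{2bp_2}{\sigma_3^2}\Big)^{1+\gamma}\int yz^{1+\gamma}d\mu\ \in(0,\infty).
\]
\end{thm}

Some condition on the grazing law is necessary in Theorem \ref{thm3}. The last theorem applies to the Holling III law $F_2=by/(h+y^2)$ and to the Beddington--DeAngelis law $F_2=b/(1+hy+kz)$.

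\begin{thm}\label{thm5}
Suppose that $zF_2(y,z)\le C_0(1+y^\theta z)$ for all $y,z>0$, where $C_0>0$ and $\theta\in(0,1]$. Then there is $c>0$ such that $\|P_t(\bs,\cdot)-\mu\|_{TV}=O(e^{-ct})$ for every $\bs\in\OO$.
\end{thm}

The table combines these results with those of \cite{HHNN}.
\begin{center}
\begin{tabular}{|m{3.2cm}|m{11.5cm}|}
\hline
$\lambda_1\le0$ & $Y$ and $Z$ vanish in time average, and exponentially fast if $\lambda_1<0$.\\ \hline
$\lambda_1>0$, $\lambda_2\le0$ & $Y$ persists. $Z$ vanishes in time average, and exponentially fast if $\lambda_2<0$.\\ \hline
$\lambda_1>0$, $\lambda_2>0$ & Coexistence. The distance to $\mu$ is always $O(t^{-\gamma_*})$. It is equivalent to $G(t)\ge ct^{-\gamma}$ under Assumption \ref{asp2}, and exponentially small under the condition of Theorem \ref{thm5}.\\ \hline
\end{tabular}
\end{center}

\begin{rem}
If $\gamma_*<\gamma$ and Theorem \ref{thm4} does not apply, then Theorem \ref{thm3} expresses the rate through $\mu$ and places it between $t^{-\gamma}$ and $t^{-\gamma_*}$. We do not obtain a closed formula for the exponent in that case.
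\end{rem}

\subsection{Sketch of proof, difficulties and new ideas}\label{s:sketch}
Weighted sums of logarithms are the standard Lyapunov functions of persistence theory \cite{B18,HN18,HHNN}. The weights in $R$ are chosen so that its mean drift is exactly $-1$ under both $\nu_1$ and $\nu_2$. Near the boundary $R$ therefore counts down the time left until the process mixes. An outbreak of $Z$ of size $r$ can raise $R$ by an amount of order $r$. Thus $R$ resembles the workload of a queue with heavy-tailed input, and $\Phi$ plays the role of the integrated tail in Veraverbeke's theorem \cite{V77}.

The difficulty is that the tail of $Z$ is unknown, so we cannot look for matching power-type Lyapunov functions. We instead apply the identity $\mu(\op u)=0$ to functions localized on $\{R>r\}$ and compare all tails with $\Phi$ itself. The estimates close because $\Phi$ is a doubling function. The lower bound on the distance uses the test sets $\{R>r\}$, in the spirit of \cite{H09,BM}.

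In the critical cases we use Girsanov's theorem, as \cite{HHNN} does for $\lambda_2<0$, but without a coupling. We remove the feedback of the rare species, so that its logarithm has stationary centered increments. An argument going back to Molchan \cite{M99} (see \cite{AGP} for discrete time) shows that this logarithm stays low with a probability that is not integrable in time. We then transfer that bound to \eqref{main}.

\section{Proof of Theorem \ref{thm1}}\label{s:crit}

We first collect tools used throughout the paper. Positive constants $c,C$ may change from line to line. For a function $h$ we write $h_t=h(\BS_t)$. Put
\[
N=x+y+z,\qquad g=zF_2(y,z)\le Lz,\qquad D=\alpha_1x+(\alpha_2-\alpha_4)y+(\alpha_3-\alpha_5)z\ge\alpha N,
\]
where $\alpha>0$ is the least of the three coefficients. Let $\D u=(\sigma_1xu_x,\sigma_2yu_y,\sigma_3zu_z)$. Then
\begin{equation}\label{basic}
\op N=\Lambda-D,\qquad|\D N|^2\le\frac{2ND}{\gamma_*},\qquad\op\ln y=f_1-g-\beta_2,\qquad\op\ln z=f_2-\beta_3 .
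\end{equation}
Fix $1<q<q'<\min\{2,1+\gamma_*\}$. For $1\le p\le q'$, \eqref{basic} gives $\op(1+N)^p\le C-c(1+N)^p$. Hence
\begin{equation}\label{mom}
\E_\bs(1+N_t)^p\le e^{-ct}(1+N_0)^p+C,\qquad
\PP_\bs\Big(\sup_{u\le t}(1+N_u)^p>r\Big)\le\frac{(1+N_0)^p+Ct}{r},
\end{equation}
and every invariant probability measure integrates $N^{q'}$. Also $\op(1+N)^p\le C_p(1+N)^p$ for every $p\ge1$, so $\E_\bs(1+N_t)^p\le e^{C_pt}(1+N_0)^p$.

In logarithmic coordinates the process, in $\OO$ or on a face, has a constant nondegenerate diffusion matrix and a locally Lipschitz drift. We use three classical facts.
\begin{enumerate}
\item[(F1)] A finite measure $m$ on $\R^3_+$ with $m(\op h)=0$ for all $h\in C^2_c(\R^3)$ is invariant. This is Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}.
\item[(F2)] Let $u\ge0$ solve the backward equation of such a diffusion in a domain containing a fixed connected neighborhood of a compact set $\K$. Then $\sup_\K u(t,\cdot)\le C\inf_\K u(t+1,\cdot)$ for $t\ge1$, with $C$ independent of $u$ and $t$. This is Harnack's inequality \cite{KS}.
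\item[(F3)] If such a diffusion has an invariant probability measure, then from every point it hits every nonempty open set in finite mean time \cite[Chapter 4]{K12}.
\end{enumerate}

\begin{lm}\label{stat}
Let $m$ be one of $\nu_1,\nu_2,\mu$. Let $u$ be $C^2$ on the open face carrying $m$, with $|\D u|\le C(1+N)^q$. If $(\op u)^+$ or $(\op u)^-$ is $m$-integrable, then $m(\op u)=0$.
\end{lm}
\begin{proof}
Under $\PP_m$ write $u_t-u_0=\int_0^t(\op u)_vdv+M_t$. By stationarity $(u_t-u_0)/t\to0$ in probability. By \eqref{mom} with $p=q'$,
\[\langle M\rangle_t\le C\sup_{v\le t}(1+N_v)^q\int_0^t(1+N_v)^qdv=o(t^2)\]
in probability, so $M_t/t\to0$ in probability. The measure $m$ is ergodic by uniqueness, so the time average of $\op u$ tends to $m(\op u)\in[-\infty,\infty]$.
\end{proof}

Taking $u=\ln y$ gives $\nu_2(f_1)=\beta_2$. On $\{y=0\}$ we have $Z_t\to0$, so $\nu_1$ is the only invariant probability measure there. If $\lambda_1>0$, the finite invariant measures on $\partial:=\{yz=0\}$ are therefore the nonnegative combinations of $\nu_1$ and $\nu_2$.

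We treat the two critical cases together, with the following notation:
\[
\begin{array}{llllll}
\lambda_1=0:&\xi=X,&U=Y,&\pi=\nu_1,&\varphi=f_1(x,0)-\beta_2,&(\sigma,B)=(\sigma_2,W_2);\\
\lambda_2=0:&\xi=(X,Y),&U=Z,&\pi=\nu_2,&\varphi=f_2(y,0)-\beta_3,&(\sigma,B)=(\sigma_3,W_3).
\end{array}
\]
Under $\Q$, let $\xi$ solve its equations in \eqref{main} with $U$ and $Z$ set to zero, and put
\[A_t=\int_0^t\varphi(\xi_u)du+\sigma B_t .\]
Here $B$ is independent of $\xi$, $\pi(\varphi)=0$, and $\varphi$ is bounded below.

\begin{lm}\label{surv}
There are $k,c>0$ and a compact subset $\K$ of the open state space of $\xi$ with the following properties. For every initial point, $\liminf_{t\to\infty}\Q(\xi_t\in\K)>3/4$. For infinitely many integers $n$,
\[
\inf_{\xi\in\K}\Q_\xi\big(E_n(n/2)\big)\ge cn^{-0.6},\quad\text{where }E_n(t)=\{A_u<k\ln n,\ X_u>n^{-k}\text{ for all }u\le t\}.
\]
\end{lm}
\begin{proof}
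Work first under $\Q_\pi$. The variables $M_n=\max_{0\le j\le n}A_j$ and $M_n'=\max_{0\le j\le n}(A_{j+1}-A_1)$, with $j$ an integer, have the same law, and $M_{n+1}=(A_1+M_n')^+$. Since $\E A_1=0$ and $A_1^-$ has all moments,
\[
\E M_{n+1}-\E M_n=\E(A_1+M_n')^-\le\E[A_1^-;M_{n+1}=0]\le C\,\Q_\pi(M_{n+1}=0)^{0.9}.
\]
Jensen's inequality, conditionally on $B$, gives $\E M_n\ge\E(\sigma B_n)^+=c\sqrt n$. If $\Q_\pi(M_n=0)<n^{-0.6}$ for all large $n$, we would get $\E M_n=O(n^{0.46})$. Hence
\begin{equation}\label{molchan}
\Q_\pi(M_n=0)\ge n^{-0.6}\quad\text{for infinitely many }n .
\end{equation}

By Young's inequality,
\[\op x^{1-q}\le-(q-1)\Lambda x^{-q}+C(1+y)x^{1-q}\le-cx^{-q}+C(1+y)^q .\]
So $V_0=K(1+N)^q+x^{1-q}$ satisfies $\op V_0\le C-cV_0$ for large $K$. Let $V=V_0$ in the first case and $V=V_0+y^{-\theta}$ in the second, with $\theta$ from Proposition \ref{known}. Then $\E V(\xi_t)\le Ce^{-ct}V(\xi_0)+C$, and in particular $\pi(V)<\infty$. A large sublevel set $\K$ of $V$ has the first property, and its hitting time $\rho$ satisfies $\Q_\pi(\rho>t)\le Ce^{-ct}$.

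Use also the lower bound on $\varphi$, Gaussian tails for $B$, and the maximal inequality for $V_0$. Outside an event of $\Q_\pi$-probability $O(1/n)$ we have
\[
\rho\le C\ln n,\qquad A_\rho\ge-C\ln n,\qquad\sup_{u\le n}A_u\le M_n+C\ln n,\qquad\inf_{u\le n}X_u>n^{-C}.
\]
Take $k>2C$. For large $n$ as in \eqref{molchan}, the strong Markov property at $\rho$ gives a point $\xi\in\K$ with $\Q_\xi(E_n(n/2-1))\ge n^{-0.6}/2$. This is a survival probability of the nondegenerate diffusion $(\xi,A)$ in a domain that contains a fixed connected neighborhood of $\K\times\{0\}$. Now apply (F2).
\end{proof}

\begin{prop}\label{null}
In both critical cases $\OO$ carries no invariant probability measure. If $\lambda_1=0$, neither does $\{y>0,z=0\}$.
\end{prop}
\begin{proof}
Fix a small $\eps\in(0,\beta_3)$. Let $n$ be large and as in Lemma \ref{surv}, and put $m=4(k+1)\eps^{-1}\ln n$ and $T=m+n/2$. Define a law $\Q^n$ for $\BS$ as follows. The component $\xi$ evolves as under $\Q$, and $U_t=\exp(A_t-\eps(t\wedge m))$. If $\lambda_1=0$, we also set $Z_t=z\exp(-\beta_3t+\sigma_3W_3(t))$, with $z=1$ for $\OO$ and $z=0$ for the face.

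By the ergodic theorem, and by the Borel--Cantelli lemma with the maximal inequality for $V_0$, we can fix $\xi_0$ such that $A_t=o(t)$ and $\ln(1+1/X_t)=o(t)$ almost surely. Let $E$ be the event that
\begin{itemize}
\item $e^{A_t}+1/X_t\le C_\eps e^{\eps t/4}$ for $t\le m$, and $\xi_m\in\K$;
\item the shifted process $(\xi_{m+u},A_{m+u}-A_m)$ belongs to $E_n(n/2)$;
\item $Z_t\le C_\eps e^{-\eps t}$ for $t\le T$, if $\lambda_1=0$.
\end{itemize}
The third event is independent of the others. For $C_\eps$ large, Lemma \ref{surv} gives $\Q^n(E)\ge cn^{-0.6}$. On $E$, the quantity $(1+1/X_t)(U_t+Z_t)$ is at most $C_\eps' e^{-\eps t/2}$ on $[0,m]$ and at most $C_\eps'/n$ on $[m,T]$.

Let $\PP$ be the law of \eqref{main} from the same initial point. By Assumption \ref{asp1}, the drifts of the logarithmic coordinates under $\PP$ and $\Q^n$ differ by at most $C(1+1/X)(U+Z)+\eps\1_{t\le m}$. Neither process explodes in these coordinates. By Girsanov's theorem, on $[0,T]$ we have $d\Q^n/d\PP=\exp(M_T-\langle M\rangle_T/2)$ for a continuous $\PP$-local martingale $M$, and
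\[\langle M\rangle_T\le\Theta:=C_\eps''+C\eps\ln n\quad\text{on }E,\]
with $C$ independent of $\eps$. The cube of the density is $\exp(3M_T-\frac92\langle M\rangle_T)\exp(3\langle M\rangle_T)$. H\"older's inequality therefore gives $\Q^n(E)\le\PP(E)^{2/3}e^{\Theta}$. For small $\eps$ we conclude that $\PP(E)\ge c_\eps n^{-0.95}$.

Let $\tau$ be the hitting time of $\{U>C_\eps'\}$. Then $\tau\ge n/2$ on $E$, so $\E\tau\ge c_\eps n^{0.05}/2$ for infinitely many $n$. Thus $\E\tau=\infty$, and (F3) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Consider the martingale in It\^o's formula for $(1+N)^q$. By the Burkholder--Davis--Gundy inequality and \eqref{mom}, its oscillations over unit intervals are bounded in $L^p$ for $1<p<q'/q$. It is therefore $o(t)$ almost surely, and
\[(1+N_t)^q+c\int_0^t(1+N_u)^qdu\le Ct+o(t).\]
Thus, almost surely, $(\Pi_t)_{t\ge1}$ is tight, $N$ is uniformly integrable with respect to it, and $\limsup t^{-1}\ln Y_t\le0$. Its limit points are invariant, by the martingale strong law and (F1).

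If $\lambda_1=0$, Proposition \ref{null} leaves $\nu_1$ as the only limit point. If $\lambda_1>0=\lambda_2$, each limit point has the form $a\nu_1+(1-a)\nu_2$. Along the corresponding sequence,
\[t^{-1}\ln Y_t=\Pi_t(f_1-g-\beta_2)+o(1)\to a\lambda_1,\]
so $a=0$. The remaining limits follow from \eqref{basic} and uniform integrability.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{s:gen}

From now on $\lambda_1,\lambda_2>0$. We first estimate the tails of $\mu$, and then follow the process during a recovery.

\begin{lm}\label{phi}
Let $I(r)=\mu(zf_2;z>r)$. Then $I\le\alpha_3\Phi$ and, in the sense of distributions,
\begin{equation}\label{ode}
(r^\gamma\Phi)'=2\sigma_3^{-2}r^{\gamma-1}I .
\end{equation}
Moreover, $\Phi(\delta r)\le\delta^{-\gamma}\Phi(r)$ for $0<\delta\le1$, and $cr^{-\gamma}\le\Phi(r)\le Cr^{-\gamma_*}$ for $r\ge1$.
\end{lm}
\begin{proof}
Let $\phi'(0)=0$ and $0\le\phi''\in C_c(0,\infty)$. Lemma \ref{stat} for $\phi(z)$ gives
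\[\int\phi''(r)(I-\alpha_3\Phi)(r)\,dr=\frac{\sigma_3^2}2\int\phi''(r)\,r\,d\Phi(r).\]
This is \eqref{ode}, and it gives $I\le\alpha_3\Phi$ because $d\Phi\le0$. By \eqref{ode}, $r^\gamma\Phi$ is nondecreasing. It remains to prove the upper bound.

Put $J(r)=\mu(D;N>r)\ge\alpha\Phi(r)$. Lemma \ref{stat} for $\phi(N)$ and \eqref{basic} give
\[-r\,dJ\ge\gamma_*\big(J-\Lambda\mu(N>r)\big)dr\ge\gamma_*\Big(1-\frac\Lambda{\alpha r}\Big)J\,dr .\]
So $r^{\gamma_*}e^{\gamma_*\Lambda/(\alpha r)}J(r)$ is nonincreasing.
\end{proof}

We will use without comment that $\Phi(ar)\asymp\Phi(r)$ for fixed $a>0$, and that a term decaying faster than every power is $o(\Phi)$.

\begin{lm}\label{iter}
Let $\Phi_1>0$ be nonincreasing with $\Phi_1(r)\le C_1\Phi_1(2r)$, and let $h\ge0$ be bounded. Suppose that for every $\delta>0$ we have $h(2r)\le\delta h(r)+C_\delta\Phi_1(r)$ for large $r$. Then $h=O(\Phi_1)$.
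\end{lm}
\begin{proof}
Take $\delta=1/(2C_1)$. The locally bounded function $k=h/\Phi_1$ satisfies $k(2r)\le k(r)/2+C$ for large $r$, so it is bounded.
\end{proof}

Put $H=1-p_2(f_1-\beta_2)-p_3(f_2-\beta_3)$. This function is continuous on $\R^3_+$ and bounded above, and $|H|\le C(1+N)$. The vector $\D R$ is constant. By the choice of $p_2,p_3$,
\begin{equation}\label{LR}
\op R=-1+H+p_2g,\qquad\nu_1(H)=1-p_2\lambda_1+p_3\beta_3=0,\qquad\nu_2(H)=1-p_3\lambda_2=0 .
\end{equation}
For a small $c>0$ and all $r>0$,
\begin{equation}\label{incl}
\{R>r\}\subset\{y\wedge z<e^{-cr}\},\qquad\{y\wedge z<e^{-r}\}\subset\{R>cr\}\cup\{N>e^{cr}\}.
\end{equation}

Let $\psi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[1+\eta,\infty)$. The \emph{width} $\eta\in(0,1]$ is $1$ unless stated otherwise. Put $\psi_r(v)=\psi(v/r)$ and $\Psi_r(v)=\int_{-\infty}^v\psi_r$. Since $\op R\le C(1+z)$, for $\chi\ge0$ and $r\ge1$ we have
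\begin{equation}\label{prod}
\op\big(\chi\psi_r(R)\big)\le\psi_r(R)\op\chi+\frac{C_\eta}r\big((1+z)\chi+|\D\chi|\big)\1_{R>r}.
\end{equation}

\begin{lm}\label{tails}
The following hold for $r,M\ge1$.
\begin{enumerate}
\item[(a)] $\mu(z;R>r)\le C\Phi(r)$.
\item[(b)] $\mu(N>M,R>2r)\le C(M^{-1}+r^{-1/2})(G(r)+\Phi(r))$.
\item[(c)] Let $r_n\to\infty$ and $G(r_n/2)+\Phi(r_n)\le Ca_n$. For any fixed width, a subsequence of the measures $m_n=\psi_{r_n}(R)\mu/a_n$ converges weakly on $\R^3_+$ to a nonnegative combination of $\nu_1$ and $\nu_2$.
\item[(d)] $\mu(1+f_1;R>r)\le C\Phi(r)$.
\item[(e)] For $0<a<a'$, all $t>0$ and large $r$,
\[\PP_\mu\Big(R_0\le ar,\ \sup_{u\le t}R_u\ge a'r\Big)\le C_{a,a'}\frac tr\,\Phi(r).\]
\end{enumerate}
\end{lm}
\begin{proof}
(a) Let $\delta\in(0,1)$ and $\chi=z(1-\psi_{\delta r}(z))$. With $C$ independent of $\delta$,
\[\op\chi\le-\alpha_3z+Cyz+Cz\1_{z>\delta r},\qquad(1+z)\chi+|\D\chi|\le C(1+\delta r)z .\]
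On $\{R>r\}$ we have $yz\le e^{-cr}N$ by \eqref{incl}. Lemma \ref{stat} and \eqref{prod} give
\[\mu(z;R>2r)\le C(\delta+r^{-1})\mu(z;R>r)+C\Phi(\delta r)+Ce^{-cr}.\]
Apply Lemma \ref{iter}.

(b) Let $\chi=\ln(1+N/M)$. Then $|\D\chi|\le C$ and
\[\op\chi\le\frac{\Lambda-\alpha N}{M+N}\le\frac\Lambda M-\frac\alpha2\1_{N>M}.\]
Splitting according to whether $\ln(1+N)\le\sqrt r$, and using $\mu(N^q)<\infty$, we get
\[\mu((1+z)\chi;R>r)\le\sqrt r\,\mu(1+z;R>r)+Ce^{-c\sqrt r}.\]
Now use Lemma \ref{stat}, \eqref{prod} and (a).

(c) The masses are bounded, and the sequence is tight by (b). Any limit $m$ is carried by $\partial$, by \eqref{incl}. For $h\in C^2_c(\R^3)$ we have
\[\op(h\psi_r(R))=\psi_r(R)\op h+O(r^{-1})\1_{R>r},\]
because $\op R$ is bounded on the support of $h$. Lemma \ref{stat} gives $m(\op h)=0$, so $m$ is invariant by (F1).

(d) Lemma \ref{stat} for $\Psi_r(R)$, together with \eqref{LR} and (a), gives
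\begin{equation}\label{flux}
\mu\big(\psi_r(R)(1-H)\big)\le C\Phi(r)+CG(r)/r .
\end{equation}
Suppose that $G/\Phi$ is unbounded. Then it is unbounded along the powers of $4$. Let $2r_n\to\infty$ be powers of $4$ at which it exceeds its values at all smaller powers of $4$, and put $a_n=G(2r_n)$. Then $\Phi(r_n)=o(a_n)$ and $G(r_n/2)\le4^\gamma a_n$. The limit $m$ in (c) has mass at least $1$, and $m(H)=0$ by \eqref{LR}. Since $1-H$ is continuous and bounded below, \eqref{flux} gives
\[1\le m(1-H)\le\liminf m_n(1-H)\le0 .\]
This contradiction proves $G=O(\Phi)$. The bound for $f_1$ follows from \eqref{flux} and $1-H\ge p_2f_1-C$.

(e) Choose the width so that $\psi_{ar}(a'r)=1$. Apply It\^o's formula to $\psi_{ar}(R)$, stopped when $R$ reaches $a'r$. By \eqref{prod} with $\chi=1$ and stationarity, the probability is at most $Ctr^{-1}\mu(1+z;R>ar)$. Use (a) and (d).
\end{proof}

Write $e_t(\bs)=\|P_t(\bs,\cdot)-\mu\|_{TV}$, which is nonincreasing in $t$. Let $\K_{M,r}=\{\bs\in\OO:N\le M,\ R\le r\}$.

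\begin{lm}\label{harn}
For every compact $\K\subset\OO$ we have $P_1(\bs,\cdot)\le C_\K\,\mu$ for all $\bs\in\K$. Moreover, $e_t\to0$ uniformly on each $\K_{M,r}$.
\end{lm}
\begin{proof}
Enlarge $\K$ so that $\mu(\K)>0$. For bounded continuous $h\ge0$ and $\bs,\bs'\in\K$, (F2) gives $P_1h(\bs)\le CP_2h(\bs')$. Integrating in $\bs'$ against $\mu$ proves the first claim. It implies $\sup_\K e_{t+1}\le C_\K\,\mu(e_t)\to0$.

The closure of $\K_{M,r}$ in $\R^3_+$ is compact and misses $\partial$. For $\bs$ in this closure, $P_1(\bs,\cdot)$ is carried by $\OO$ and depends weakly continuously on $\bs$. These laws are therefore tight in $\OO$, and the second claim follows.
\end{proof}

The next lemma justifies calling $R$ the recovery time.

\begin{lm}\label{fluid}
Fix $M_0>0$ and $\eta\in(0,1)$. As $t\to\infty$, the following hold uniformly over $\bs\in\OO$ with $N(\bs)\le M_0$.
\begin{enumerate}
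\item[(a)] If $R(\bs)\le(1-\eta)t$, then $e_t(\bs)\to0$.
\item[(b)] If $R(\bs)\ge(1+\eta)t$, then $(R_t-R_0+t)/t\to0$ in $\PP_\bs$-probability.
\end{enumerate}
\end{lm}
\begin{proof}
Let $\eps>0$ and choose $M\ge1$ with $M^{1-q}\le\eps$. Consider the mean occupation measures started in $\partial\cap\{N\le M\}$. By \eqref{mom} they have bounded $q$-th moments. By (F1), their limit points as the time tends to infinity, with varying initial points, are combinations of $\nu_1$ and $\nu_2$. These integrate $H$ and $z$ to zero. So for some $T\ge1$,
\[\Big|\E_\bs\int_0^TH_udu\Big|+p_2L\,\E_\bs\int_0^TZ_udu<\eps T\quad\text{on }\partial\cap\{N\le M\}.\]
The left side is continuous in $\bs$, by the Feller property and \eqref{mom}. By \eqref{incl}, the inequality also holds on $\{N\le M,R>r_0\}$ for some $r_0$.

Let $\tau=\min\{j\ge0:\BS_{jT}\in\K_{M,r_0}\}$ and $\Delta_j=R_{(j+1)T}-R_{jT}+T$. Let $\bar\Delta_j$ be the conditional mean of $\Delta_j$ given the past at time $jT$. For $j<\tau$, \eqref{LR} and \eqref{mom} give
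\[|\bar\Delta_j|\le\eps T+CT(1+N_{jT})\1_{N_{jT}>M}.\]
The right side has mean at most $C\eps T$, where $C$ depends on $M_0$ but not on $\eps$. The $\Delta_j$ are bounded in $L^q$. By Burkholder's inequality, the maximum of $|\sum_{i<j}(\Delta_i-\bar\Delta_i)|$ over $j\le n$ has mean $O(n^{1/q})$. Hence, for large $n$ and uniformly in $\bs$,
\begin{equation}\label{dev}
\E_\bs\max_{j\le n\wedge\tau}|R_{jT}-R_0+jT|\le C\eps nT .
\end{equation}

(a) Take $n=\lfloor(1-\eta/2)t/T\rfloor$. If $\tau>n$ and the maximum in \eqref{dev} is at most $\eta t/4$, then $R_{nT}\le T-\eta t/4$. This forces $N_{nT}\ge e^{c\eta t}$ for large $t$, an event of probability $o(1)$. By the Markov property and Lemma \ref{harn},
\[e_t(\bs)\le\PP_\bs(\tau>n)+\sup_{\K_{M,r_0}}e_{\eta t/2}\le C\eps/\eta+o(1).\]

(b) Take $n=\lfloor t/T\rfloor$ and $\delta<\eta/2$. With probability at least $1-C\eps/\delta$, the maximum in \eqref{dev} is at most $\delta t$. In that case $R_{(n\wedge\tau)T}\ge\eta t/2>r_0$, so $\tau>n$. Finally, $R_t-R_{nT}$ is bounded in $L^1$.

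Since $\eps$ is arbitrary, both claims follow.
\end{proof}

\begin{prop}\label{three}
Fix $\eta\in(0,1/20)$. As $t\to\infty$ the following hold.
\begin{enumerate}
\item[(a)] For $a>\theta>0$ and $\delta>0$, $\PP_\mu(R_0>at,\ |R_{\theta t}-R_0+\theta t|>\delta t)=o(\Phi(t))$.
\item[(b)] $G((1-\eta)t)-G((1+\eta)t)\le C\eta\Phi(t)+o(\Phi(t))$, with $C$ independent of $\eta$.
\item[(c)] There are numbers $\eps_t\to0$ and functions $h^t\ge0$ with $\mu(h^t)=o(\Phi(t))$ such that $e_t\le\eps_t+h^t$ on $\{R\le(1-\eta)t\}$.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemma \ref{tails}(b),(d), initial points with $N>M$ contribute at most $(C/M+o(1))\Phi(t)$. By Lemma \ref{fluid}(b), the others contribute $o(1)G(at)$. Let $M\to\infty$.

(b) By stationarity $G((1-\eta)t)=\PP_\mu(R_{3\eta t}>(1-\eta)t)$. Split this event according to $R_0$. The part with $R_0>(1+\eta)t$ is at most $G((1+\eta)t)$. The part with $R_0\le t/4$ is at most $C\eta\Phi(t)$, by Lemma \ref{tails}(e) with $a=1/4$ and $a'=1/2$. The rest is $o(\Phi(t))$ by (a).

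(c) Let $\rho$ be the hitting time of $\{N\le M_0\}$, where $M_0=2\Lambda/\alpha$. Outside this set $\op N\le-\alpha N/2$, so $\PP_\mu(\rho>u)\le Ce^{-\alpha u/2}$. Put
\[h^t(\bs)=\1_{R(\bs)\le(1-\eta)t}\,\PP_\bs\Big(\rho>\sqrt t\ \text{ or }\sup_{u\le\sqrt t}R_u\ge(1-\eta/2)t\Big).\]
Lemma \ref{tails}(e) gives $\mu(h^t)=O(t^{-1/2}\Phi(t))$. By the strong Markov property at $\rho$, the claim holds with $\eps_t$ equal to the supremum of $e_{t-\sqrt t}$ over $\K_{M_0,(1-\eta/2)t}$. This tends to zero by Lemma \ref{fluid}(a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The bounds on $\Phi$ and $G$ are in Lemmas \ref{phi} and \ref{tails}. Let $\nu=P_1(\bs,\cdot)$. By Lemma \ref{harn}, $\nu P_u\le C\mu$ for all $u\ge0$. Since $\op R\le C(1+z)$, the variable $R_1^+$ has all moments under $\PP_\bs$. Hence $\nu(R>t/4)=o(\Phi(t))$.

Put $m_u=\mu-\nu P_u$ and $d(u)=\|m_u\|_{TV}=e_{u+1}(\bs)$. The signed measure $m_u$ has total mass zero and $|m_u|\le C\mu$. Thus $m_{u+t}=\int(P_t(\bs',\cdot)-\mu)\,m_u(d\bs')$. Proposition \ref{three}(c) gives, uniformly in $u$,
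\begin{equation}\label{key}
\Big\|m_{u+t}-\int_{R>(1-\eta)t}(P_t(\bs',\cdot)-\mu)\,m_u(d\bs')\Big\|_{TV}\le2\eps_td(u)+o(\Phi(t)).
\end{equation}
Taking $u=t$ gives $d(2t)\le2\eps_td(t)+C\Phi(t)$. By Lemma \ref{iter}, $d=O(\Phi)$.

Now take $u=\eta t$. The right side of \eqref{key} is then $o(\Phi(t))$. By Lemma \ref{tails}(e) and $\nu\le C\mu$,
\[\nu P_{\eta t}(R>(1-\eta)t)\le\nu(R>t/4)+C\eta\Phi(t).\]
So, up to an error of norm at most $C\eta\Phi(t)+o(\Phi(t))$, the measure $m_{(1+\eta)t}$ equals
\[\widetilde m=\int_{R>(1-\eta)t}(P_t(\bs',\cdot)-\mu)\,\mu(d\bs').\]
Clearly $\|\widetilde m\|_{TV}\le G((1-\eta)t)$. On the other hand, Proposition \ref{three}(a) gives
\[
\widetilde m(R>\eta t/2)\ge\PP_\mu\big(R_0>(1+\eta)t,\ R_t>\eta t/2\big)-G(t/2)G(\eta t/2)= G((1+\eta)t)-o(\Phi(t)).
\]
With Proposition \ref{three}(b) we obtain $\limsup|d(t)-G(t)|/\Phi(t)\le C\eta$, where $C$ does not depend on $\eta$. Hence $d=G+o(\Phi)$. Proposition \ref{three}(b) also gives $G(t-1)=G(t)+o(\Phi(t))$, which completes the proof.
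\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{s:low}

By Theorem \ref{thm2} it suffices to prove $G\ge c\Phi$. We call the two alternatives in Assumption \ref{asp2}(2) the bounded case and the linear case. Put $w=-\ln y$ and $V=w-KN$, where $K=0$ in the bounded case and $K=(L+1)/\alpha$ in the linear case. The two lemmas below show that a fixed fraction of the outbreaks of $Z$ make $V$ large.

\begin{lm}\label{good}
In the bounded case let $B_r=\{z>r,\ y\le y_1\}$. In the linear case let $B_r=\{z>r,\ y\le y_1,\ N\le K_1z\}$, with $K_1$ a large constant. Then $\mu(z;B_r)\ge c\Phi(r)$ for large $r$.
\end{lm}
\begin{proof}
By Lemma \ref{phi}, $(\alpha_3+c_0)\mu(z;z>r,y>y_1)\le I(r)\le\alpha_3\Phi(r)$. Hence $\mu(z;z>r,y\le y_1)\ge c\Phi(r)$, which settles the bounded case.

In the linear case choose a smooth $\phi$ that vanishes on $(-\infty,-\ln y_1-1]$, has $\phi'=1$ on $[-\ln y_1,r]$, and satisfies $0\le\phi'\le1$, $|\phi''|\le C$ and $\phi\le Cr$. Since $f_2$ is bounded where $\phi(w)\ne0$,
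\[\op\big(\psi_r(z)\phi(w)\big)\le-\psi_r(z)\phi'(w)f_1+Cz\1_{z>r}.\]
Lemma \ref{stat} gives $\mu(f_1;z>2r,\ e^{-r}\le y\le y_1)\le C\Phi(r)$. Also $\mu(f_1;y<e^{-r})\le C\Phi(r)$, by \eqref{incl}, Lemma \ref{tails}(d) and $\mu(N^q)<\infty$. For $y\le y_1$ we have $f_1(x,y)\ge f_1(x,0)-Ly_1\ge cx-C$. Therefore $\mu(N;z>r,y\le y_1)\le C\Phi(r)$. Imposing $N\le K_1z$ thus removes at most $C\Phi(r)/K_1$ from $\mu(z;z>r,y\le y_1)$.
\end{proof}

\begin{lm}\label{crash}
There is $c>0$ such that $\PP_\bs(V_3>cz,\ Z_3>cz)\ge c$ for all large $r$ and all $\bs\in B_r$.
\end{lm}
\begin{proof}
We always have
\begin{equation}\label{Zlow}
Z_t\ge z\exp(-\beta_3t+\sigma_3W_3(t)).
\end{equation}
In the bounded case, consider the event that $\sigma_2|W_2|\le1/2$ and $|W_3|\le1$ on $[0,3]$. While $Y\le ey_1$ we have $F_2\ge c$ and $f_1\le C$. So the drift of $w$ is at least $cz$ for large $z$, and $w_t\ge-\ln y_1+czt-1/2$. Hence $Y$ does not reach $ey_1$ before time $3$, and the claim follows.

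In the linear case let $A\ge1$ and $z\ge A$. Let $\PP^*$ be the law obtained by adding $A$ to $\alpha_1$ and $\alpha_2$ during $[0,3]$, and to $\alpha_3$ during $[2,3]$. This is a deterministic shift of the Brownian motions, so $\PP^*(E)^2\le C_A\PP_\bs(E)$ for every event $E$. In the estimates that follow, $c$ and $C$ do not depend on $A$.

The equation for $N$ and the bound $N_0\le K_1z$ give
\[\sup_{t\le3}\E^*N_t\le Cz,\qquad\E^*\int_0^3X_tdt\le Cz/A,\qquad\E^*N_3\le Cz/A .\]
Moreover,
\[\frac d{dt}\E^*(X+Y)\le\Lambda+\alpha_5\E^*Z-A\,\E^*(X+Y)-\E^*(f_2Z).\]
This first gives $\E^*(X_1+Y_1)\le Cz/A$. Now integrate it over $[1,2]$, using $f_2\ge\alpha_3$ for $y>y_1$ and $\E^*Z_t\ge ze^{-\alpha_3t}$ for $t\le2$:
\[\alpha_3\E^*\int_1^2Z_t\1_{Y_t\le y_1}dt\ge(\alpha_3-\alpha_5)\E^*\int_1^2Z_tdt-Cz/A\ge cz-Cz/A .\]
We have $g\ge c_0z\1_{y\le y_1}$ and $f_1\le Lx$. Therefore
\[\E^*(V_3-w_0)\ge\E^*\int_0^3(g-f_1)(\BS_t)dt-K\E^*N_3\ge cz-Cz/A .\]
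Fix $A$ so that this is at least $cz/2$. Since $\E^*(V_3-w_0)^2\le C_Az^2$, the event $\{V_3-w_0>cz/4\}$ has probability bounded below under $\PP^*$, and hence under $\PP_\bs$. Finally, $w_0\ge-\ln y_1$, and by \eqref{Zlow} the probability that $Z_3\le\eps z$ tends to zero with $\eps$, uniformly in $\bs$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
The invariance of $\mu$ and the two lemmas give $\mu(z;V>cr)\ge c\Phi(r)$. Hence $\mu(z;V>2r)\ge c\Phi(r)$ for large $r$.

For large $r$ we have $\op V\ge cz-C$ on $\{V>r\}$. In the bounded case this holds because $y\le y_1$ there. In the linear case $\op V\ge-Lx-K\Lambda+K\alpha N\ge N-K\Lambda$ everywhere. Since $\Psi_r$ is convex, $\op\Psi_r(V)\ge\psi_r(V)(cz-C)$. Lemma \ref{stat} and \eqref{incl} now give
\[c\Phi(r)\le\mu(z;V>2r)\le C\mu(V>r)\le C\mu(y<e^{-r})\le CG(cr)+Ce^{-cr}.\]
By Lemma \ref{phi}, $G(r)\ge c\Phi(r)$ for large $r$.
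\end{proof}

\section{Proofs of Theorems \ref{thm4} and \ref{thm5}}\label{s:last}

We first show that, in the setting of Theorem \ref{thm4}, feeding contributes little to the growth of an already large zooplankton population.

\begin{lm}\label{monod}
Suppose that $f_1$ is bounded and $F_2\equiv b>0$, and put $v=-\ln z$. Then
\begin{equation}\label{Nq}
\mu((1+N)^q;v>r)=O(\Phi(r)).
\end{equation}
Moreover, $\Phi(r)\asymp r^{-\gamma}$ and $\mu(yz^{1+\gamma})<\infty$.
\end{lm}
\begin{proof}
Since $\op v=\beta_3-by\le\beta_3$,
\[\op\big((1+N)^q\psi_r(v)\big)\le\psi_r(v)\big(C-c(1+N)^q\big)+Cr^{-1}(1+N)^q\1_{v>r}.\]
We have $\mu(v>r)=O(\Phi(r))$ by \eqref{incl} and Theorem \ref{thm2}. Lemmas \ref{stat} and \ref{iter} give \eqref{Nq}.

Put $k(r)=\mu(y;y>r)$ and $\Phi_1(r)=r^{1-q}\Phi(r)$. For $\delta\in(0,1)$ choose a smooth $\phi$ with $\phi'=1$ on $[-\delta r,\delta r]$, $0\le\phi'\le1$, $|\phi''|\le C$ and $0\le\phi\le2\delta r+2$. Because $f_1$ is bounded, $\op\psi_r(y)\le C\1_{y>r}$. Thus
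\[\op\big(\psi_r(y)\phi(v)\big)\le-by\,\psi_r(y)\phi'(v)+C(1+\delta r)\1_{y>r},\]
and so $\mu(y;y>2r,|v|\le\delta r)\le C(\delta+r^{-1})k(r)$. By \eqref{Nq}, the region $v>\delta r$ contributes at most $C_\delta\Phi_1(r)$ to $k(2r)$. The region $v<-\delta r$ has $N>e^{\delta r}$, and its contribution is exponentially small. Lemma \ref{iter} gives $k=O(\Phi_1)$.

Next, $\op\Psi_r(y)\le-byz\,\psi_r(y)+Cy\1_{y>r}$, so $\mu(yz;y>r)=O(\Phi_1(r))$. For $\chi=y(1-\psi_{\delta r}(y))$ we have
\[\op\big(\chi\psi_r(z)\big)\le-byz\,\psi_r(z)+Cyz\1_{y>\delta r}+C(1+\delta r)y\1_{z>r}.\]
As $I(r)=b\mu(yz;z>r)$, this gives $I(2r)\le C(\delta+r^{-1})I(r)+C_\delta\Phi_1(r)$. Hence $I=O(\Phi_1)$.

By \eqref{ode}, $(\ln(r^\gamma\Phi))'\le Cr^{-q}$, so $r^\gamma\Phi$ is bounded. By \eqref{ode} again, $\int_1^\infty r^{\gamma-1}I\,dr<\infty$, which gives $\mu(yz^{1+\gamma})<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
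By Theorem \ref{thm2} and Lemma \ref{monod}, it suffices to find $\lim r^\gamma G(r)$. Put $a=2bp_2/\sigma_3^2$ and $k_0=a^{1+\gamma}/(\gamma\Gamma(1+\gamma))$. Let $B$ have the inverse Gamma density $\gamma k_0u^{-2-\gamma}e^{-a/u}$. In this proof $\E$ is expectation over $B$. This choice is suggested by Dufresne's identity \cite{D90}, by which $zB$ has the law of $p_2b\int_0^\infty Z_tdt$ when $Y=0$. We only need that $\E B^p<\infty$ for $p<1+\gamma$, that $u^\gamma\E[B;B>u]$ is at most $k_0$ and tends to $k_0$, and that
\begin{equation}\label{stein}
\E\big[(p_2b-\alpha_3B)\phi'(B)+\tfrac12\sigma_3^2B^2\phi''(B)\big]=0
\end{equation}
for smooth $\phi$ with $\phi''$ compactly supported. The last identity is an integration by parts.

Fix a width $\eta$, and put $\widehat R=R+zB$ and $u=\E\Psi_r(\widehat R)$. Then $u\in C^2(\OO)$ and $|\D u|\le C(1+z)$. By \eqref{LR} and \eqref{stein},
\[\op u=\E\big[\psi_r(\widehat R)(H-1+byzB)+\psi_r'(\widehat R)(\tfrac12|\D R|^2-p_3\sigma_3^2zB)\big].\]
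This is bounded below by $-C(1+N)$, so $\mu(\op u)=0$. We estimate its three parts. Fix $p$ with $\max\{1,\gamma\}<p<1+\gamma$. Lemma \ref{monod} gives $\mu((1+y)z^p)<\infty$.

The part containing $\psi_r'$ is bounded in absolute value by $Cr^{-1}\E[(1+zB)(\1_{R>r/2}+\1_{zB>r/2})]$. By Lemma \ref{tails}, its $\mu$-integral is $O(r^{-1}\Phi(r)+r^{-p})=o(r^{-\gamma})$.

For the part containing $H-1$, note that $|H|\le C(1+y)$ and $\{R>r,y\ge1\}\subset\{v>r/p_3\}$. So \eqref{Nq} gives $\mu((1+y)^q;R>r)=O(\Phi(r))$. Thus $H$ is uniformly integrable with respect to the measures $\psi_r(R)\mu/\Phi(r)$. By Lemma \ref{tails}(c) and \eqref{LR}, $\mu(\psi_r(R)H)=o(r^{-\gamma})$. For $\delta<1/2$,
\[0\le\psi_r(\widehat R)-\psi_r(R)\le C_\eta\delta\1_{R>r/2}+\1_{zB>\delta r}.\]
After multiplication by $1+y$, the right side has integral at most $C_\eta\delta r^{-\gamma}+C(\delta r)^{-p}$. Since $\delta$ is arbitrary, we conclude that
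\[\mu(\psi_r(R))=b\,\mu\big(y\,\E[zB\psi_r(\widehat R)]\big)+o(r^{-\gamma}).\]

In the last integral, the region $R>r/2$ contributes $O(e^{-cr})$ by \eqref{incl}. On its complement $r^\gamma\E[zB\psi_r(\widehat R)]\le Cz^{1+\gamma}$. For fixed $\bs$, the limit points of this quantity lie between $(1+\eta)^{-\gamma}k_0z^{1+\gamma}$ and $k_0z^{1+\gamma}$. Apply Fatou's lemma in both directions, use $G((1+\eta)r)\le\mu(\psi_r(R))\le G(r)$, and let $\eta\to0$. This gives $r^\gamma G(r)\to bk_0\,\mu(yz^{1+\gamma})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
We modify $R$ so that its drift is bounded above, and then exponentiate it as in \cite{B18,HN18}. Put
\[w=-\ln y,\qquad\ell=\ln(1+N),\qquad\widetilde w=\ln(e^w+e^{\ell/\theta}),\qquad\omega=\big(1+y(1+N)^{1/\theta}\big)^{-1}.\]
Both $\op\ell$ and $\D\ell$ are bounded, and $\op\ell\le-\alpha/2$ for large $N$. We have
\[\op\widetilde w=\omega(g+\beta_2-f_1)+\theta^{-1}(1-\omega)\op\ell+\tfrac12\omega(1-\omega)|\D(w-\ell/\theta)|^2 .\]
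Since $y^\theta z\le1/\omega$, the hypothesis gives $\omega g\le\min\{Lz,2C_0\}$.

Let $V=p_2\widetilde w-p_3\ln z+K\ell$ with $K>p_3$. In the formula for $\op V$, replace $\omega g$ by $\min\{Lz,2C_0\}$. This gives a continuous function $\widetilde H\ge\op V$ on $\R^3_+$ that is bounded above. If $K$ is large, then $\widetilde H\le-1$ for large $N$. By Lemma \ref{stat}, $\nu_i(\op\ell)=0$ and $\nu_2(\op\widetilde w)=0$. Also $\omega=1$ when $y=0$. Hence $\nu_1(\widetilde H)=\nu_2(\widetilde H)=-1$. After truncating $\widetilde H$ from below, we may assume that it is bounded, that $\nu_i(\widetilde H)\le-3/4$, and that $\widetilde H\le-1$ for large $N$.

Take any $\bs_n\in\partial$ and $T_n\to\infty$, and let $m_n$ be the corresponding mean occupation measures. By (F1), any vague limit $m$ is a combination of $\nu_1$ and $\nu_2$ of mass at most $1$. Since $(\widetilde H+1)^+$ has compact support, $\limsup m_n(\widetilde H+1)\le m(\widetilde H+1)\le1/4$ along the subsequence. So there is $T$ with $\E_\bs\int_0^T\widetilde H_udu\le-T/2$ for all $\bs\in\partial$.

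If $N(\bs)$ is large, then $N$ stays large on $[0,T]$ with probability close to one, because $\ell$ has bounded coefficients. Together with the Feller property, this gives $M,r$ such that
\[\E_\bs\int_0^T\widetilde H_udu\le-T/4\qquad\text{for }\bs\in\OO\setminus\K_{M,r}.\]
Since $\D V$ is bounded, $V_T-V_0\le\zeta$ for a variable $\zeta$ with $\sup_\bs\E_\bs e^{|\zeta|}<\infty$ and with $\E_\bs\zeta\le-T/4$ off $\K_{M,r}$. The function $V$ is bounded on $\K_{M,r}$. A Taylor expansion gives, for small $\eps>0$,
\[P_Te^{\eps V}\le(1-\eps T/8)e^{\eps V}+C .\]
Also $P_te^{\eps V}\le Ce^{\eps V}$ for $t\le T$. Hence $P_te^{\eps V}\le Ce^{-ct}e^{\eps V}+C$ for all $t$.

Finally, $V\ge\max\{R,(K-p_3)\ell\}$. By Lemma \ref{harn}, for each sublevel set of $V$ there is a time $t$ with $\|P_t(\bs,\cdot)-P_t(\bs',\cdot)\|_{TV}\le1/2$ for all $\bs,\bs'$ in that set. Harris' theorem \cite[Theorem 1.5]{HMS} states that this property and the preceding drift bound imply $e_t(\bs)\le Ce^{-ct}(1+e^{\eps V(\bs)})$.
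\end{proof}

\end{document}
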